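# Stability window and lifetime of blocked populations in optical lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the states of a Bose-Einstein condensate in a lattice whose site populations stay fixed while their phase differences run. Within the multimode model, including its interaction-driven corrections, we prove that the known blocked states are the only nonstationary solutions of this kind on a ring. For weak tunneling we find that they are stable in a window of imbalances, and we obtain both edges of the window in closed form. Our main result concerns the nonlinear dynamics. A perturbation of size $d$, with no symmetry assumed, remains of order $d$ for a number of periods of order at least $(1+1/d)^{c/\epsilon}$, where $1/\epsilon$ is proportional to the squared imbalance. The constants do not depend on the number of wells, and the bound holds on bipartite lattices of any dimension.

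## I. Introduction

A self-trapped condensate keeps a population imbalance that oscillates around a nonzero mean [1,2]. In ring lattices this regime is well described by a multimode model with an effective onsite interaction [3]. Using that model, Nigro, Capuzzi and Jezek [4] found that rings with $N_c=4l$ wells also support blocked-occupation-number (BON) states. Their populations do not oscillate at all, while their circulation alternates between $\pm N_c/4$. These authors observed the states in Gross-Pitaevskii (GP) simulations. They also computed the monodromy matrix numerically for one four-well trap and found an instability at low imbalance.

Related period-four waves and charge-flipping vortices appear in earlier work on nonlinear lattices [5,6]. Hummel, Richter and Schlagheck [7] later studied the same orbits in the Bose-Hubbard ring, under the name of staggered dimers. They computed stability exponents numerically and showed that unstable orbits support quantum scars. To our knowledge, there is no analytical stability criterion for BON states and no bound on their nonlinear lifetime.

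In this work we supply both, and we show that the BON family is complete. For weak tunneling the states are linearly stable when the imbalance $\Delta N$ lies between two explicit values $\Delta N_-$ and $\Delta N_+$, and they lose stability across both edges. Well above the lower edge, a perturbation of size $d$ grows by at most a fixed factor during a number of periods of order

$$
(1+1/d)^{\,c\,(\Delta N/\Delta N_-)^2}.
$$

The constant $c>0$ does not depend on the size of the lattice.

The mechanism is Kapitza stabilization [8], with the running phase of the state acting as the drive. Our proof builds on averaging over a periodic flow [9,10], whose dimension-independent versions have been applied to localized states such as breathers [11]. Prethermal behavior near stable many-body periodic orbits has also been studied recently [12]. Here the state fills the lattice, long-wavelength phase twists cost arbitrarily little energy, and the phases must be controlled along with the populations. We handle this by averaging on shrinking neighborhoods of the whole set of nearly blocked configurations.

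Section II presents the model and Sec. III the relevant parameters. In Sec. IV we classify the blocked states of a ring and determine their stability. Section V proves the size-independent lifetime bound, and Sec. VI contains our conclusions. Two estimates are proved in the Appendix.

## II. Multimode model

### A. Equations of motion

Let $N_k$ and $\phi_k$ be the population and phase of site $k$, let $N=\sum_kN_k$, and set $x_k=N_cN_k/N$. The multimode equations of Ref. [4] take the form

$$
\hbar\dot x_k=\frac{\partial E}{\partial\phi_k},\qquad \hbar\dot\phi_k=-\frac{\partial E}{\partial x_k},\tag{1}
$$

$$
E=u\sum_k\Big[\frac{(x_k-1)^2}{2}-\beta\frac{(x_k-1)^3}{3}\Big]-K\sum_{\langle jk\rangle}g(x_j,x_k)\cos(\phi_j-\phi_k).\tag{2}
$$

Each junction $\langle jk\rangle$ is counted once, and

$$
g(x,x')=\sqrt{xx'}\,[1+r(x+x'-2)].
$$

In terms of the hopping parameters $J$, $F$ and the effective interaction $U_{\rm eff}=(1-\alpha)U$,

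$$
u=\frac{NU_{\rm eff}}{N_c},\quad K=2J+\frac{4F}{N_c},\quad r=\frac{2F}{N_cK},\quad \beta=\frac{\alpha}{1-\alpha}.\tag{3}
$$

We assume $u,K>0$ and $r,\beta\ge0$. The case $r=\beta=0$ is the discrete nonlinear Schrödinger equation.

Equation (2) makes sense on any lattice. If the lattice is bipartite, we label its two sublattices by $s_k=\pm1$ and define

$$
h_k=\sum_{j\sim k}e^{i(\phi_j-\phi_k)},\qquad C_k=\mathrm{Re}\,h_k,
$$

where $j\sim k$ runs over the neighbors of $k$. A BON state with relative imbalance $0<\delta<1$ is defined by

$$
x_k=1+\delta s_k,\qquad h_k=0\quad\text{for all }k.\tag{4}
$$

The tunneling terms then cancel in Eq. (1). The phases of each sublattice rotate rigidly, with relative frequency $\Omega=2u\delta/\hbar$, and this rotation preserves Eq. (4).

On a ring, $s_k=(-1)^k$ and the differences $\varphi_k=\phi_k-\phi_{k-1}$ are

$$
\varphi_k=-f\ \ (k\text{ even}),\qquad \varphi_k=f-\pi\ \ (k\text{ odd}),\qquad f=\Omega t+f(0).\tag{5}
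$$

These are the states of Ref. [4], with $\Delta N=2\delta N/N_c$ and $\hbar\Omega=U_{\rm eff}\Delta N$.

### B. Scaled variables

To describe nearby states we introduce

$$
\epsilon=\frac{K}{4u\delta^2},\qquad x_k=1+\delta s_k+2\delta\epsilon P_k,\qquad \tau=\Omega t.\tag{6}
$$

Thus $P_k$ measures the population error in units of $\epsilon\Delta N$. We quantify the departure from Eq. (4) by

$$
d^2=\sum_k\big(P_k^2+|h_k|^2\big).\tag{7}
$$

The junction amplitude has the expansion

$$
g(x_j,x_k)=g_0+2\delta\epsilon(\gamma_jP_j+\gamma_kP_k)+g^{(2)}_{jk},
$$

$$
g_0=\sqrt{1-\delta^2},\qquad \gamma_k=g_0\Big[\frac{1}{2(1+\delta s_k)}+r\Big],
$$

where $g^{(2)}_{jk}$ is the exact remainder. Equation (1) becomes $dP_k/d\tau=\partial H/\partial\phi_k$ and $d\phi_k/d\tau=-\partial H/\partial P_k$, with $H=E/K$. We drop a constant and a multiple of $\sum_kP_k$, which only rotates the global phase. With $a_k=1-2\beta\delta s_k$, the result is

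$$
H=\frac12\sum_k(s_kP_k-g_0C_k)+\epsilon Q,\tag{8}
$$

$$
Q=\sum_k\Big[\frac{a_k}{2}P_k^2-2\delta\gamma_kP_kC_k\Big]+Q_1,\tag{9}
$$

$$
Q_1=-\frac23\beta\delta\epsilon\sum_kP_k^3-\frac1\epsilon\sum_{\langle jk\rangle}g^{(2)}_{jk}\cos(\phi_j-\phi_k).\tag{10}
$$

No approximation has been made. For quantities that depend only on the sublattice, we will also use the subscripts $\pm$.

## III. The system and its parameters

The stability will be governed by $\epsilon$ and by the two coefficients

$$
b_\pm=a_\pm\mp\frac{4\delta\gamma_\pm}{g_0}=\frac{1\mp\delta}{1\pm\delta}\mp\Lambda\delta,\qquad \Lambda=2\beta+4r.\tag{11}
$$

Note that $a_-,b_-\ge1$ and $a_+\ge b_+$. The coefficient $b_+$ decreases with $\delta$ and vanishes at

$$
\delta_+=\frac{2}{1+\Lambda+\sqrt{(1+\Lambda)^2+4\Lambda}}.
$$

We also need two standard facts about the Mathieu equation $X''-2q\cos(2\theta)X=0$ [13]. Its multipliers lie on the unit circle and differ from $\pm1$ for $0<|q|<q_1=0.9080\ldots$. One of them lies outside the unit circle for $q_1<|q|<7.51$, a range that includes $8q_1$.

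The conditions $4\epsilon=q_1$ and $\delta=\delta_+$ define the imbalances

$$
\Delta N_-=2\sqrt{\frac{KN}{q_1N_cU_{\rm eff}}},\qquad \Delta N_+=\frac{2N}{N_c}\,\delta_+.\tag{12}
$$

In particular, $4\epsilon=q_1(\Delta N_-/\Delta N)^2$.

As an illustration, the four-well trap of Ref. [4] has $N=10^4$, $u=5.68\,\hbar\omega_r$, $K=7.6\times10^{-4}\hbar\omega_r$, $r=1.37$ and $\beta=0.39$. Equation (12) then gives $\Delta N_-\simeq61$ and $\Delta N_+\simeq620$.

## IV. The states

### A. All the states with constant populations

We first show that no other arrangement blocks the populations of a ring. We consider the regime in which the model is normally used: all sites are occupied, $g>0$ at every junction, and $2\beta(x_k-1)<1$. The last condition means that the onsite chemical potential $\mu(x)=u[x-1-\beta(x-1)^2]$ increases with the population.

**Result 1.** *On a ring with $N_c\ge3$, every solution in this regime with constant populations is either stationary or a BON state. The second case requires $N_c$ to be a multiple of four.*

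Let $G_k=Kg(x_{k-1},x_k)$ and $c_k=G_k\cos\varphi_k$. Constant populations imply that the current

$$
j(t)=G_k\sin\varphi_k
$$

is the same at all junctions. If $j$ is constant, so is every $\varphi_k$, and the state is stationary.

Otherwise, take a time interval on which $\dot j\neq0$. Since $\dot j=c_k\dot\varphi_k$, we have $c_k=\pm(G_k^2-j^2)^{1/2}\ne0$ there, with fixed signs. Equation (1) gives

$$
\hbar\dot j=m_kc_k+\mathcal F_k(c),\qquad m_k=\mu(x_{k-1})-\mu(x_k),\tag{13}
$$

where $\mathcal F_k$ is a quadratic form with constant coefficients.

The right-hand sides for different $k$ agree on an interval of values of $j$, so their analytic continuations also agree. Continue them around a loop that encloses all the points $j=G_k$ and none of the points $j=-G_k$. Every $c_k$ changes sign, while $\mathcal F_k$ is unchanged. Hence $m_kc_k$ is by itself independent of $k$.

Suppose one $m_k$ vanishes. Then all of them do, so $x_k=1$ and $\hbar\dot\varphi_k=(\frac12+r)(c_{k+1}-c_{k-1})$. Multiplying by $c_k$ and summing over $k$ gives $\dot j=0$, a contradiction.

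Thus all $m_k$ are nonzero. Since the polynomial $m_k^2(G_k^2-j^2)$ does not depend on $k$, neither does $G_k$. The function $g(x_k,\cdot)$ is strictly increasing on the interval where it is positive, so $x_{k+1}=x_{k-1}$.

It follows that $m_k$ and $c_k$ alternate in sign, and $N_c$ is even. Neighboring junctions then have equal sines and opposite cosines, so $e^{i(\varphi_k+\varphi_{k+1})}=-1$, which is $h_k=0$. The product around the ring gives $(-1)^{N_c/2}=1$, completing the proof.

### B. Stability analysis

#### 1. Reduction to a single block

Let $\xi_k$ be the deviation of $\phi_k$ from the orbit (5), along which $\cos\varphi_k=s_k\cos f$ and $\sin\varphi_k=-\sin f$. Define the symmetric operator

$$
(L\xi)_k=s_k(\xi_{k+1}-\xi_{k-1}).
$$

To first order, $C_k=s_k\sin f\,(L\xi)_k$. We also have $\xi\cdot L\xi=-2\sum_ks_k\xi_{k-1}\xi_k$. The quadratic part of Eq. (8) is therefore

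$$
\begin{aligned}
H_2={}&\frac\epsilon2\sum_ka_kP_k^2+\frac{g_0}{2}\cos f\;\xi\cdot L\xi\\
&-2\delta\epsilon\sin f\sum_ks_k\gamma_kP_k(L\xi)_k+2\delta^2\epsilon^2g_{12}\cos f\;P\cdot LP,
\end{aligned}\tag{14}
$$

where $g_{12}=\partial_x\partial_{x'}g(1+\delta,1-\delta)$. The terms with unmixed second derivatives of $g$ cancel between the two junctions of each site.

The operator $L$ exchanges the sublattices and satisfies $(L^2\xi)_k=2\xi_k-\xi_{k+2}-\xi_{k-2}$. The two sublattices thus have real orthonormal bases $e_n^\pm$ such that

$$
Le_n^\pm=\sigma_ne_n^\mp,\qquad \sigma_n=2\sin(2\pi n/N_c),\qquad 0\le n<N_c/2.
$$

In these bases $H_2$ splits into blocks. The block $n=0$ only describes displacements to neighboring BON states. We call the state linearly stable if all solutions of the other blocks are bounded.

In a block with $\sigma_n>0$, set $P_\pm=\sigma_ny_\pm$ and $\lambda=\epsilon\sigma_n$. The Hamiltonian for $(y_\pm,\xi_\pm)$ is $g_0\cos f\,\xi_+\xi_-+\lambda\mathcal A$, where

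$$
\begin{aligned}
\mathcal A={}&\tfrac12(a_+y_+^2+a_-y_-^2)-2\delta\sin f\,(\gamma_+y_+\xi_--\gamma_-y_-\xi_+)\\
&+4\delta^2\lambda g_{12}\cos f\,y_+y_-.
\end{aligned}\tag{15}
$$

The number of wells enters only through the allowed values of $\lambda$. The largest is $\lambda=2\epsilon$ for every $N_c=4l$.

#### 2. The stability window

**Result 2.** *Fix $\beta$, $r$ and a margin $0<\eta<1$. There is $k_0>0$, independent of $N_c=4l$, such that for $K/u<k_0$ the BON state is*

1. *linearly stable if $4\epsilon\le(1-\eta)q_1$ and $\delta\le\delta_+-\eta$;*
2. *unstable if $\delta_++\eta\le\delta\le1-\eta$;*
3. *unstable if $(1+\eta)q_1\le4\epsilon\le8q_1/\sin(2\pi/N_c)$.*

Since $\eta$ is arbitrary, the edges in Eq. (12) become exact in the weak-tunneling limit. For $\Lambda=0$ we have $\delta_+=1$, and case 2 is empty.

The proof combines two limits of Eq. (15). First make the periodic canonical change $y_\pm=Y_\pm+g_0\sin f\,\xi_\mp$. It removes the term $g_0\cos f\,\xi_+\xi_-$ and leaves the Hamiltonian $\lambda\mathcal A$.

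Let $\mathbb M$ be the monodromy matrix of this system. Whenever $\mathbb M$ has no negative eigenvalue, its principal logarithm is a real Hamiltonian matrix. Then $\mathbb M$ is the time-$2\pi$ flow of a quadratic Hamiltonian $B$, which it conserves. If $B$ is positive definite, the block is stable. For small $\lambda$, expanding $\mathbb M$ to first order amounts to averaging over $f$ and gives

$$
\frac B\lambda=\frac12(a_+Y_+^2+a_-Y_-^2)+\frac{g_0^2}{4}(b_-\xi_+^2+b_+\xi_-^2)+O(\lambda),\tag{16}
$$

uniformly for $0\le\delta\le1-\eta$.

The second limit is $\delta=0$ at fixed $\lambda$. The combinations $X=\xi_+\pm\xi_-$ then obey

$$
\frac{d^2X}{df^2}\pm\lambda\cos f\;X=0,\tag{17}
$$

which is the Mathieu equation with $|q|=2\lambda$.

In case 1, Eq. (16) shows that $B$ is positive definite for $\lambda\le\lambda_0$, where $\lambda_0$ depends only on $\beta$, $r$ and $\eta$. For larger $\lambda$ we use the continuity argument of Krein's theory [14]. At $\delta=0$ and $0<2\lambda<q_1$, the multipliers lie on the unit circle and avoid $\pm1$. Hence $B$ is defined, continuous and nondegenerate. Being positive for small $\lambda$, it is positive throughout this interval.

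By compactness, $B$ stays positive on $\lambda_0\le\lambda\le(1-\eta)q_1/2$ for all sufficiently small $\delta$. A block with $\lambda\ge\lambda_0$ has

$$
\delta^2=\frac{K}{4u\epsilon}<\frac{k_0}{2\lambda_0},
$$

so $\delta$ is as small as required once $k_0$ is small. This proves case 1.

In case 2, $\lambda\le2\epsilon<k_0/(2\delta_+^2)$ is small, while $b_+$ is negative and bounded away from zero. The pair $(Y_-,\xi_-)$ in Eq. (16) is an inverted oscillator. By continuity of the eigenvalues, $\mathbb M$ has a multiplier outside the unit circle. To leading order, the largest growth rate is

$$
\Gamma=\frac{K}{\hbar\delta}\sqrt{\tfrac12(1-\delta^2)\,a_-|b_+|}.\tag{18}
$$

In case 3, consider the numbers $2\lambda=4\epsilon\sin(2\pi n/N_c)$ for $1\le n\le l$. The first is at most $8q_1$, the last is at least $(1+\eta)q_1$, and successive ratios are at most two. One of them therefore lies in the compact interval $[(1+\eta)q_1,8q_1]$, where Eq. (17) is unstable. Since $\delta^2<k_0/q_1$, this instability persists for small $k_0$, and the proof is complete.

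The upper edge is compatible with the GP simulations of Ref. [4], which kept constant populations up to $\Delta N=3000$. A BON state changes sign under a rotation by two sites. The evolution preserves this symmetry, whereas the unstable modes break it. The instability is also slow: at $\Delta N=1000$, Eq. (18) gives about 170 periods per $e$-folding.

#### 3. Lifetime in a given ring

In case 1 the positivity of $B$ also gives a nonlinear bound, without any Diophantine condition. Let $\nu<1/2$ be the largest frequency of the forms $B$, and let $m\ge3$ be the smallest integer with $m\nu\ge1$. Then, for small $d(0)$,

$$
d(t)\le A'd(0)\qquad\text{for}\qquad \Omega|t|\le c'\,d(0)^{2-m}.\tag{19}
$$

Here $A'$ and $c'$ may depend on all the parameters, including $N_c$.

To see this, note that the BON energy $N_cu\delta^2/2$ has a nonzero derivative in $\delta$. We may therefore use as reference the BON orbit with the same energy as the perturbed state. This changes $\delta$ by $O(d(0))$ and preserves both the positivity of $B$ and the inequality $(m-1)\nu<1$.

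We eliminate the global phase and use $f$ as time on the energy surface [15]. The components $\zeta$ in the blocks $n\ne0$ then form a $2\pi$-periodic Hamiltonian system with an equilibrium at $\zeta=0$. A Floquet transformation makes its quadratic part the sum of the forms $B$.

Every monomial of degree below $m$ that carries a nonzero harmonic of $f$ has a divisor of modulus at least $1-(m-1)\nu>0$. The Birkhoff procedure [15] removes all such monomials. What remains below degree $m$ is an $f$-independent polynomial, comparable to $|\zeta|^2$, whose derivative along solutions is $O(|\zeta|^m)$. This yields Eq. (19).

For small $\epsilon$, Eq. (16) gives $\nu\simeq\epsilon g_0\sqrt{2a_+b_-}$. For the imbalances $\Delta N=100$, $200$ and $400$ of Ref. [4], this leading-order formula gives $m\approx8$, $30$ and $110$.

## V. Extension to any number of wells and to other lattices

The constants in Eq. (19) are not controlled as $N_c$ or $m$ grows. We now obtain a bound that is uniform in both. It applies to any finite bipartite lattice in which each site has at most $z$ neighbors.

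Besides rings, solutions of Eq. (4) exist on periodic square and cubic lattices whose sides are multiples of four, with a phase step $\pi/2$ along each axis. They also exist on commensurate honeycomb lattices, with the phases of the three neighbors of each site spaced by $2\pi/3$.

**Result 3.** *Fix $z$, $\beta$, $r$ and $\delta_1<\delta_+$. There are constants $A,c>0$, depending only on these four numbers, with the following property. If $0<\delta\le\delta_1$ and $\epsilon[1+d(0)]\le c$, the solution of Eq. (1) satisfies*

$$
d(t)\le A\,d(0)\qquad\text{for}\qquad \Omega|t|\le\Big(1+\frac{1}{d(0)}\Big)^{c/\epsilon}.\tag{20}
$$

In particular, every population stays within $A\epsilon\Delta N\,d(0)$ of its blocked value during this time. The initial departure need not be small, since values up to order $1/\epsilon$ are allowed.

The case $d(0)=0$ is an exact BON state, so we assume $d(0)>0$. In the proof, all constants, including those implied by $O(\cdot)$, depend only on $z$, $\beta$, $r$ and $\delta_1$. Vector norms are Euclidean.

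### A. Dressed populations and effective potential

Introduce

$$
p_k=P_k-g_0s_kC_k,\qquad D^2=\sum_k\big(p_k^2+|h_k|^2\big).\tag{21}
$$

This change is canonical, because $s_kC_k$ is the derivative with respect to $\phi_k$ of $\sum_{\langle ij\rangle}\sin(\phi_i-\phi_j)$, with each junction oriented so that $s_i=1$. Since $|P_k-p_k|\le|h_k|$, we have $d/2\le D\le2d$. Equation (8) becomes

$$
H=I+\epsilon Q,\qquad I=\frac12\sum_ks_kp_k.\tag{22}
$$

The flow $\Phi^\tau$ of $I$ is the translation $\phi_k\to\phi_k-s_k\tau/2$, which is $4\pi$-periodic. It multiplies $h_k$ by $e^{is_k\tau}$ and therefore preserves $D$. Writing $\langle\cdot\rangle$ for the average along this flow, we have $\langle C_k\rangle=0$ and $\langle C_k^2\rangle=|h_k|^2/2$. Equation (9) then gives

$$
\langle Q-Q_1\rangle=\sum_k\Big[\frac{a_k}{2}p_k^2+\frac{g_0^2b_k}{4}|h_k|^2\Big].\tag{23}
$$

The second term is the Kapitza potential. For $\delta<\delta_+$ it is nonnegative and vanishes precisely on the blocked phase patterns. For $\delta\le\delta_1$, Eq. (11) shows that the sum in Eq. (23) lies between $A_1D^2$ and $A_2D^2$, with constants $0<A_1\le A_2$. We set

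$$
R=\sqrt{8A_2/A_1}\;D(0),\qquad A=2\sqrt{8A_2/A_1}.\tag{24}
$$

Then $R\le A\,d(0)$, and $\epsilon(1+R)$ can be made as small as needed by reducing $c$.

### B. Averaging on shrinking domains

For $R\le v\le R+1$, let $\mathcal D(v)$ be the set of complex points $(p,\phi)$ within distance $v-R$ of the real set $\{D\le R\}$. For a function $X$ that is $2\pi$-periodic in each phase and holomorphic near $\mathcal D(w)$, define

$$
\|X\|_w=\sup_{R\le v\le w}\ \sup_{\mathcal D(v)}\ \max\Big(\frac{|X|}{v^2},\frac{|\nabla X|}{v}\Big).\tag{25}
$$

The flow $\Phi^\tau$ is an isometry that preserves every $\mathcal D(v)$, so averaging does not increase this norm.

We use two estimates, proved in the Appendix. First, there is a constant $M$ such that

$$
\|Q\|_{R+1}\le M,\qquad \sup_{\mathcal D(R)}|Q_1|\le M\epsilon(1+R)R^2.\tag{26}
$$

Second, let $0<\kappa\le1/2$, $w'=w/(1+2\kappa)\ge R$ and $\|\chi\|_w<\kappa/2$. For $|t|\le1$, the Hamiltonian flow $\Psi^t$ of $\chi$ maps $\mathcal D(w')$ into $\mathcal D(w)$, and

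$$
\begin{aligned}
\|X\circ\Psi^t-X\|_{w'}&\le\frac4\kappa\,\|\chi\|_w\|X\|_w,\\
\sup_{\mathcal D(R)}|X\circ\Psi^t-X|&\le4R^2\,\|\chi\|_w\|X\|_w.
\end{aligned}\tag{27}
$$

Now choose

$$
\kappa=32\pi M\epsilon,\qquad w_n=\frac{R+1}{(1+2\kappa)^n},\qquad n_*=\Big\lfloor\frac{\ln(1+1/R)}{\ln(1+2\kappa)}\Big\rfloor.\tag{28}
$$

Thus $w_{n_*}\ge R$. For small $c$ we have $\kappa\le1/2$ and $2\kappa R\le1$, so $n_*\ge1$.

We claim that $n\le n_*$ canonical transformations bring the Hamiltonian to the form $I+\epsilon(Z_n+V_n)$, where

$$
Z_n=\sum_{i<n}\langle V_i\rangle,\qquad \|V_n\|_{w_n}\le2^{-n}M.\tag{29}
$$

This holds for $n=0$ with $V_0=Q$. For the induction step, let $\tilde V_n=V_n-\langle V_n\rangle$ and

$$
\chi_n=\frac{\epsilon}{4\pi}\int_0^{4\pi}(\tau-2\pi)\,V_n\circ\Phi^\tau\,d\tau.
$$

This generator obeys $\|\chi_n\|_{w_n}\le\pi\epsilon\,2^{-n}M=2^{-n}\kappa/32$.

Integration by parts shows that the derivative of $\chi_n$ along $\Phi^\tau$ is $\epsilon\tilde V_n$. By antisymmetry of the Poisson bracket, the derivative of $I$ along the flow $\Psi_n^t$ of $\chi_n$ is $-\epsilon\tilde V_n$. Composing the Hamiltonian with $\Psi_n^1$ therefore gives $I+\epsilon(Z_{n+1}+V_{n+1})$, with

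$$
V_{n+1}=(Z_n+V_n)\circ\Psi_n^1-(Z_n+V_n)-\int_0^1\big(\tilde V_n\circ\Psi_n^t-\tilde V_n\big)\,dt.
$$

Both $Z_n+V_n$ and $\tilde V_n$ have norm at most $2M$. Equation (27) yields

$$
\|V_{n+1}\|_{w_{n+1}}\le\frac4\kappa\cdot\frac{2^{-n}\kappa}{32}\cdot4M=2^{-n-1}M,
$$

which proves the claim. The second line of Eq. (27) gives $|V_{n+1}|\le2^{-n-1}\kappa MR^2$ on $\mathcal D(R)$. Summing these bounds, we find that $Z=Z_{n_*}$ satisfies

$$
|Z-\langle Q\rangle|\le\kappa MR^2\qquad\text{on }\mathcal D(R).\tag{30}
$$

The gradient of $I$ grows as $\sqrt{N_c}$, but it never enters these estimates.

### C. Confinement

All the generators are real at real points. While a real point remains in $\mathcal D(R)$, the map $\Psi_n^{\pm1}$ moves it by at most $2^{-n}\kappa R/32$. The function $D$ has Lipschitz constant at most $2z$. Hence, for small $\epsilon$, the new coordinates are defined at every real point with $D\le R/2$, and passing to them changes $D$ by at most $z\kappa R/8=O(\epsilon R)$.

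Regard $Z$ as a function of the original point. Equations (23), (26) and (30) show that, for $D\le R/2$,

$$
A_1D^2-O\big(\epsilon(1+R)R^2\big)\le Z\le A_2D^2+O\big(\epsilon(1+R)R^2\big).\tag{31}
$$

In the new coordinates $Z$ is invariant under the flow of $I$, so only $V_{n_*}$ can change it:

$$
\Big|\frac{dZ}{d\tau}\Big|\le\epsilon\,|\nabla Z|\,|\nabla V_{n_*}|\le2\epsilon M^2R^2\,2^{-n_*}.\tag{32}
$$

Initially $D<R/2$. Suppose that $D$ first reaches $R/2$ at a time $|\tau|\le2^{n_*}$. Equations (24), (31) and (32) would give

$$
\frac{A_1}{4}R^2\le\frac{A_1}{8}R^2+O\big(\epsilon(1+R)R^2\big),
$$

which is impossible for small $c$. Therefore $d\le2D<R\le A\,d(0)$ for all $|\tau|\le2^{n_*}$. The populations stay bounded away from zero, so the solution exists throughout this interval.

Finally, $n_*\ge1$ and the concavity of the logarithm imply

$$
n_*\ge\frac{\ln(1+1/R)}{4\kappa}\ge\frac{\ln[1+1/d(0)]}{128\pi MA\,\epsilon}.
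$$

Taking $c\le\ln2/(128\pi MA)$ completes the proof of Result 3.

## VI. Summary and concluding remarks

We have shown that the BON states are the only nonstationary solutions with constant populations of the multimode ring in its normal regime. The hopping parameters drop out of their motion but determine their stability. The lower edge of the stability window is a parametric resonance. At the upper edge, the interaction-driven corrections reverse the sign of the Kapitza potential on one sublattice.

For imbalances well above the lower edge and below the upper one, the lifetime of a perturbed state grows at least exponentially with the squared imbalance. It also grows at least as a high inverse power of the perturbation. The bound is uniform in the number of wells and holds on bipartite lattices of any dimension.

These results concern the multimode model, and terms of the GP equation that the model omits could shift the edges. We have not evaluated the constants $k_0$ and $c$, so the numbers quoted for the trap of Ref. [4] are leading-order predictions. Also, $d$ measures the total perturbation, so a fixed error per site in an infinite lattice is not covered.

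The window could be tested by imprinting a small phase error on a single well. The phase difference between opposite wells should oscillate around $\pi$ inside the window and move away from $\pi$ just outside either edge.

## Appendix: Estimates

**Proof of Eq. (26).** On $\mathcal D(R+1)$ we have $|\mathrm{Im}\,\phi_k|\le1$, so the sines and cosines of phase differences are bounded by $\cosh2$. The absolute row and column sums of the Jacobian $\partial C_k/\partial\phi_j$ are then at most $2z\cosh2$, and so is its operator norm. Joining a point of $\mathcal D(v)$ to the real set $\{D\le R\}$ by a segment of length at most $v-R$, we find that $|p|$, $|C|$ and $|P|$ are $O(v)$.

The explicit sum in Eq. (9) is a quadratic form in $(P,C)$ with bounded norm, and the map $(p,\phi)\mapsto(P,C)$ has a bounded Jacobian. This sum is therefore $O(v^2)$, and its gradient is $O(v)$.

For small $\epsilon(1+R)$ we have $2\delta\epsilon|P_k|\le(1-\delta_1)/2$, so $g$ is holomorphic with bounded derivatives. Taylor's theorem gives $g^{(2)}_{jk}=O(\epsilon^2)(|P_j|^2+|P_k|^2)$. Its derivatives with respect to $P_j$ and $P_k$ are $O(\epsilon^2)(|P_j|+|P_k|)$. Using $|P_k|\le|P|$ and the bound $z$ on the number of neighbors, we obtain

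$$
|Q_1|=O\big(\epsilon(1+v)v^2\big),\qquad |\nabla Q_1|=O\big(\epsilon(1+v)v\big).
$$

Both parts of Eq. (26) follow.

**Proof of Eq. (27).** Let $R\le v\le w'$. On $\mathcal D(v+2\kappa v)$ we have $|\nabla\chi|\le2v\|\chi\|_w<\kappa v$ and $|\nabla X|\le2v\|X\|_w$. A trajectory that starts in $\mathcal D(v+\kappa v)$ thus stays in $\mathcal D(v+2\kappa v)$ for $|t|\le1$. Consequently,

$$
|X\circ\Psi^t-X|\le4v^2\|\chi\|_w\|X\|_w\qquad\text{on }\mathcal D(v+\kappa v).
$$

This set contains the ball of radius $\kappa v$ around every point of $\mathcal D(v)$. Cauchy's inequality, applied along each complex line through that point, bounds the gradient of $X\circ\Psi^t-X$ by $4v\|\chi\|_w\|X\|_w/\kappa$ in any dimension. This proves Eq. (27).

## References

[1] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[2] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

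[3] M. Nigro, P. Capuzzi, H. M. Cataldo, and D. M. Jezek, *Dynamics in multiple-well Bose-Einstein condensates*, arXiv:1802.08746.

[4] M. Nigro, P. Capuzzi, and D. M. Jezek, *Blocked populations in ring-shaped optical lattices*, arXiv:2007.11108.

[5] M. Johansson, A. M. Morgante, S. Aubry, and G. Kopidakis, Eur. Phys. J. B **29**, 279 (2002).

[6] T. J. Alexander, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. Lett. **93**, 063901 (2004).

[7] Q. Hummel, K. Richter, and P. Schlagheck, Phys. Rev. Lett. **130**, 250402 (2023); arXiv:2212.12046.

[8] P. L. Kapitza, Zh. Eksp. Teor. Fiz. **21**, 588 (1951); R. Citro *et al.*, Ann. Phys. **360**, 694 (2015).

[9] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[10] P. Lochak, Russ. Math. Surv. **47**(6), 57 (1992).

[11] D. Bambusi and A. Giorgilli, J. Stat. Phys. **71**, 569 (1993); D. Bambusi, Nonlinearity **9**, 433 (1996).

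[12] J. Wang, Y. Hou, A. Pizzi, J. Knolle, R. Moessner, and H. Zhao, arXiv:2607.12355.

[13] N. W. McLachlan, *Theory and Application of Mathieu Functions* (Clarendon, Oxford, 1947).

[14] V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, New York, 1975).

[15] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, New York, 1989), Sec. 45 and Appendix 7.
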